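# Boggio's Theorem under Tension via Determinants of Bessel Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boggio proved in 1905 that the polyharmonic Dirichlet problem on a ball has a positive Green function. For the clamped plate under tension, $\Delta^2-\tau\Delta$, positivity on the ball has been known for small $\tau$, for radial loads, and for $\tau$ large in terms of the load. In this paper it is proved for all loads, in every dimension $n\ge2$, and for exactly those $\tau$ which lie above the buckling threshold. More generally, positivity is proved for every product $(a_1-\Delta)\cdots(a_m-\Delta)$ with $a_j\ge0$, and for its product with any Bernstein function of $-\Delta$. This includes $(I-\Delta)^s$ for all real $s\ge1$. As in Willerton's calculation of the magnitude of odd balls, the boundary value problem is reduced to determinants of Bessel functions. A continued fraction is used to uncover a positivity property of these determinants.

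## 1 Introduction

### 1.1 Background

Let $B\subset\mathbb R^n$ be the open ball of radius $R$ centred at the origin. The deflection $u$ of a plate which is clamped along $\partial B$, stretched by a tension $\tau$ and pushed by a load $f$ satisfies
$$
\Delta^2u-\tau\Delta u=f\ \text{ in }B,\qquad u=|\nabla u|=0\ \text{ on }\partial B. \tag{1}
$$
Does $f\ge0$ imply $u\ge0$? Equations of order four have no general maximum principle. Even for $\tau=0$ the implication fails on a strip and on an eccentric ellipse, by examples of Duffin and Garabedian; see [9].

On the ball, Boggio [3] found an explicit positive Green function for $(-\Delta)^m$. Dipierro and Grunau [7] and Abatangelo, Jarohs and Saldaña [1] extended his formula to fractional powers. These formulae reflect the conformal covariance of $(-\Delta)^s$, which a lower order term destroys.

Several partial answers are known when lower order terms are present. Grunau and Sweers [11] proved that positivity on the ball survives if their coefficients are small. Grunau [10] treated dimension one, and Laurençot and Walker [14] treated radial loads. Eichmann and Schätzle [8], following Cassani and Tarsia [4], proved positivity on general domains once $\tau$ exceeds a threshold which depends on the load.

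As far as I know, the question has remained open for (1) with arbitrary tension and arbitrary load, even on the disc. The same is true of $(I-\Delta)^m$ on a large ball for $m\ge2$. We shall answer both questions, together with their fractional versions.

### 1.2 The main results

Throughout, $n\ge2$ and $m\ge1$, and loads and solutions are real valued.

A smooth function $g$ on $(0,\infty)$ is **completely monotone** if $(-1)^kg^{(k)}\ge0$ for all $k\ge0$. Call a continuous function $\psi\colon[0,\infty)\to\mathbb R$ **admissible** if it has a completely monotone derivative on $(0,\infty)$. Thus $\psi$ is a Bernstein function plus a real constant. Examples are $1$, $t+b$ for any real $b$, and $(t+a)^\sigma$ for $a\ge0$ and $0<\sigma<1$.

Given an admissible $\psi$ and numbers $a_1,\dots,a_m\ge0$, put
$$
P(t)=(t+a_1)\cdots(t+a_m),\qquad \Phi(t)=\psi(t)P(t).
$$
Let $\mathcal V$ be the space of $v\in L^2(\mathbb R^n)$ which vanish outside $B$ and satisfy
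$$
\int\bigl(1+|\psi(|\xi|^2)|\bigr)P(|\xi|^2)\,|\hat v|^2\,d\xi<\infty,
$$
where $\hat v$ is the unitary Fourier transform. On $\mathcal V$ define
$$
Q(u,v)=\int\Phi(|\xi|^2)\,\hat u\,\overline{\hat v}\,d\xi .
$$
A **solution of the Dirichlet problem** for $\Phi(-\Delta)$ with load $f\in L^2(B)$ is a function $u\in\mathcal V$ with $Q(u,v)=\int fv$ for all $v\in\mathcal V$. If $\Phi$ is a polynomial of degree $k$, then $\mathcal V=H^k_0(B)$ and this is the usual clamped problem.

**The Main Theorem.** *Suppose that $a_1,\dots,a_m\ge0$, that $\psi$ is admissible, and that $Q(v,v)>0$ for every non-zero $v\in\mathcal V$. Let $u$ solve the Dirichlet problem with a non-zero load $f\ge0$. Then on every compact subset of $B$ the function $u$ is bounded below, almost everywhere, by a positive constant.*

*If $\psi=1$, then for each $r_0<R$ there is a constant $c>0$, independent of $f$, such that*
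$$
u(x)\ge c\,(R-|x|)^m\int_{|y|<r_0}f(y)\,dy\qquad\text{for almost all }x\in B. \tag{2}
$$
*In particular, the Green function of $(a_1-\Delta)\cdots(a_m-\Delta)$ is strictly positive on every ball.*

*Sketch proof.* The steps are as follows.

1. Separate variables, so that each spherical harmonic gives a Bessel operator of some order $\nu$.
2. Factorize $P(-\Delta)$ into first order operators whose coefficients are ratios of determinants of Bessel functions.
3. Use a continued fraction to show that these coefficients map the upper half-plane to itself, as functions of $\nu^2$.
4. Deduce that the inverse of each factor is a positive mixture of heat kernels on the sphere.
5. Remove the factors, and apply the ordinary maximum principle to what remains. $\square$

If $\psi(0)\ge0$ and $\psi\not\equiv0$, then the hypothesis on $Q$ is automatic and every load has a unique solution. Indeed, $\|\hat v\|_\infty\le C\|v\|_2$ on $\mathcal V$, so a small ball of frequencies carries at most half of $\|v\|_2^2$. Outside that ball $\Phi$ is bounded below by a positive constant. Hence $Q$ is an inner product which makes $\mathcal V$ complete and dominates the $L^2$ norm.

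Say that an operator is **positivity preserving on $B$** if its Dirichlet problem is uniquely solvable for every load and $f\ge0$ implies $u\ge0$. Taking $m=\lfloor s\rfloor$ and $\psi(t)=(t+a)^{s-m}$ gives the first corollary.

**Corollary 1.** *For all real $s\ge1$ and $a\ge0$, the operator $(a-\Delta)^s$ is positivity preserving on every ball.*

In order four the theorem is sharp in two ways. Write $j_\mu$ for the first positive zero of the Bessel function $J_\mu$.

**Corollary 2.** *The operator $\Delta^2-\tau\Delta$ is positivity preserving on $B$ if and only if $\tau>-(j_{n/2}/R)^2$.*

**Corollary 3.** *For real $\tau$ and $c$, the operator $\Delta^2-\tau\Delta+c$ is positivity preserving on every ball in $\mathbb R^n$ if and only if $\tau\ge0$ and $0\le c\le\tau^2/4$.*

These two corollaries are proved in Section 6.

### 1.3 From magnitude to determinants

In dimension $2p+1$ the magnitude of a compact set is governed by the operator $(I-\Delta)^{p+1}$, as in the work of Barceló and Carbery [2]. Willerton [17] used a ladder of Bessel-type functions to turn the resulting problem on a ball into a ratio of Hankel determinants. He then obtained positivity statements, which cannot be seen from the determinants, by means of a continued fraction and a subtraction-free expansion. His calculation suggests looking at determinants of Bessel functions here too. The new difficulty is that a general load involves all spherical harmonics, and positivity for each harmonic separately says nothing about their sum.

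For $\operatorname{Re}\nu>-1$, $a\in\mathbb C$ and $r>0$, put
$$
y(r;a)=\sum_{i=0}^\infty c_i\,a^i\,r^{\nu+1/2+2i},\qquad c_i=\frac1{4^i\,i!\,(\nu+1)(\nu+2)\cdots(\nu+i)}.
$$
For $a\neq0$ this is a multiple of $\sqrt r\,I_\nu(\sqrt a\,r)$. It satisfies
$$
y''=\Bigl(\frac{\nu^2-1/4}{r^2}+a\Bigr)y,
$$
where primes denote derivatives in $r$.

For a list $\mathbf a=(a_1,\dots,a_m)$ define the **Bessel determinant**
$$
W_{\mathbf a}(r)=\frac{\operatorname{Wr}\bigl(y(r;a_1),\dots,y(r;a_m)\bigr)}{\prod_{k<l}(a_l-a_k)},
$$
where $\operatorname{Wr}$ is the Wronskian in $r$. The empty list has $W_\emptyset=1$. The quotient is symmetric in the $a_j$ and extends to coinciding values, as we shall see in Lemma 5.

When all $a_j=1$, the determinant $W_{\mathbf a}$ is a multiple of $r^{m^2/2}\det[I_{\nu+i-j}(r)]_{i,j=0}^{m-1}$. Reversing the columns makes this a Hankel determinant. If we replace $I$ by $K$ and take $m=p+1$ and $\nu=p-\frac12$, we recover, up to elementary factors, the Hankel determinant of reverse Bessel polynomials in the denominator of Willerton's formula. The proofs do not use this identification.

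### 1.4 The key theorem

Write
$$
\phi_j=\frac{W_{(a_1,\dots,a_j)}}{W_{(a_1,\dots,a_{j-1})}}.
$$
The Green function will be assembled from the ratios $\phi_j(r)/\phi_j(s)$ with $r\le s$. Everything depends on how these vary with the order $\nu$.

**Theorem 4 (The Key Theorem).** *Let $a_1,\dots,a_j\ge0$ and $0<r\le s$. There is a finite positive measure $\kappa$ on $[0,\infty)$, independent of $\nu$, such that*
$$
\frac{\phi_j(r)}{\phi_j(s)}=\int_{[0,\infty)}e^{-t\nu^2}\,d\kappa(t)\qquad\text{for all }\nu\ge0 .
$$

The case $j=1$ says that $I_\nu(r)/I_\nu(s)$ is completely monotone in $\nu^2$, which goes back to Hartman [12]. The general case is proved in Section 3.

Two other ingredients are classical. The factorization is due to Crum [5], and we use it in the operator form given by Deift [6]. Writing a Green function as an integral over nested domains is a form of Hadamard's variational formula, which Hedenmalm, Jakobsson and Shimorin [13] used to prove positivity for weighted biharmonic operators.

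### 1.5 An example

For the plate under tension $\tau>0$, take $a_1=0$ and $a_2=\tau$. One step along the Bessel ladder gives, up to constants,
$$
\phi_1=r^{\nu+1/2},\qquad \phi_2=\sqrt r\,I_{\nu+1}(\sqrt\tau\,r).
$$
Both $\nu$ and $(\nu+1)^2$ are Bernstein functions of $\nu^2$. So here the Key Theorem already follows from Hartman's result.

For $(I-\Delta)^2$ there is no such shortcut, as
$$
\phi_2=r^{3/2}\,\frac{I_\nu(r)^2-I_{\nu-1}(r)I_{\nu+1}(r)}{I_\nu(r)}
$$
up to a constant. From here on the determinants themselves have to be understood.

### 1.6 Further observations

Two natural questions are left open. For polynomials $\Phi$ of degree at least three, we do not claim a converse like Corollary 3. We also prove nothing about the exterior of the ball, which is the domain relevant to magnitude. There the last two terms of identity (7) below have the opposite sign, and our induction breaks down.

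## 2 Identities for the Bessel determinants

In this section we expand the determinants as series, relate consecutive determinants by a continued fraction, and record the effect of scaling.

### 2.1 A subtraction-free expansion

**Lemma 5.** *If $\mathbf a$ has length $m$, then*
$$
W_{\mathbf a}(r)=r^{m\nu+m^2/2}\,F(r^2a_1,\dots,r^2a_m),
$$
*where $F$ is entire and symmetric, depends holomorphically on $\nu$, and has $F(0)\ne0$. If $\nu\ge0$ and all $a_j\ge0$, then $W_{\mathbf a}(r)>0$ for all $r>0$.*

*Proof.* The Wronskian of the powers $r^{e_1},\dots,r^{e_m}$ is
$$
\prod_{k<l}(e_l-e_k)\;r^{\sum_k e_k-m(m-1)/2}.
$$
The Cauchy–Binet formula therefore gives
$$
W_{\mathbf a}(r)=r^{m\nu+m^2/2}\sum_{0\le i_1<\dots<i_m}\ \prod_kc_{i_k}\prod_{k<l}(2i_l-2i_k)\;s_\lambda(r^2\mathbf a).
$$
Here $s_\lambda$ is the Schur polynomial of the partition $\lambda=(i_m-m+1,\dots,i_2-1,i_1)$. The factorials in the $c_i$ ensure locally uniform convergence in $\mathbf a$ and $\nu$.

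Only $(i_1,\dots,i_m)=(0,\dots,m-1)$ contributes to $F(0)$, and its contribution is non-zero. Schur polynomials count non-intersecting lattice paths, so they have non-negative coefficients. For $\nu\ge0$ all the $c_i$ are positive, and the last assertion follows. $\square$

For a list $\mathbf a$ of length $m\ge0$ and a further number $b$, define
$$
\phi_{\mathbf a}(b)=\frac{W_{(\mathbf a,b)}}{W_{\mathbf a}},\qquad
w_{\mathbf a}(b)=\frac{\phi_{\mathbf a}(b)'}{\phi_{\mathbf a}(b)},\qquad
\Lambda_{\mathbf a}=\frac{W_{\mathbf a}'}{W_{\mathbf a}},\qquad
V_{\mathbf a}=\frac{\nu^2-1/4}{r^2}-2\Lambda_{\mathbf a}' .
$$
These are functions of $r$, defined wherever the denominators are non-zero. By Lemma 5, near $r=0$ we have
$$
\phi_{\mathbf a}(b)=r^{\nu+m+1/2}\,g(r^2),\qquad V_{\mathbf a}=\frac{(\nu+m)^2-1/4}{r^2}+O(1), \tag{3}
$$
where $g$ is analytic and $g(0)\neq0$.

### 2.2 The continued fraction

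We use two classical identities for Wronskians.

Crum's theorem [5] says the following. Suppose that $y_i''=(V+b_i)y_i$ for $1\le i\le m+1$, and put $W=\operatorname{Wr}(y_1,\dots,y_m)$. Then $\operatorname{Wr}(y_1,\dots,y_{m+1})/W$ satisfies the equation for $y_{m+1}$ with $V$ replaced by $V-2(W'/W)'$. This is an algebraic identity, valid for complex $V$. In our notation it reads
$$
\phi_{\mathbf a}(b)''=(V_{\mathbf a}+b)\,\phi_{\mathbf a}(b),\qquad\text{so}\qquad w_{\mathbf a}(b)'+w_{\mathbf a}(b)^2=V_{\mathbf a}+b. \tag{4}
$$

Jacobi's identity says that, for a list of functions $\mathbf y$,
$$
\operatorname{Wr}\bigl(\operatorname{Wr}(\mathbf y,f),\operatorname{Wr}(\mathbf y,g)\bigr)=\operatorname{Wr}(\mathbf y)\operatorname{Wr}(\mathbf y,f,g).
$$
After division by the Vandermonde factors it becomes
$$
\operatorname{Wr}\bigl(W_{(\mathbf c,a)},W_{(\mathbf c,b)}\bigr)=(b-a)\,W_{\mathbf c}\,W_{(\mathbf c,a,b)}. \tag{5}
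$$
Both (4) and (5) extend to coinciding parameters by continuity.

**Lemma 6.** *At any $r$ where $W_{\mathbf c}$, $W_{(\mathbf c,a)}$, $W_{(\mathbf c,b)}$ and $W_{(\mathbf c,a,b)}$ are non-zero,*
$$
\bigl(w_{\mathbf c}(b)-w_{\mathbf c}(a)\bigr)\bigl(w_{\mathbf c}(a)+w_{(\mathbf c,a)}(b)\bigr)=b-a .
$$
*At any $r$ where $W_{\mathbf c}$, $W_{(\mathbf c,a)}$ and $W_{(\mathbf c,a,a)}$ are non-zero,*
$$
\frac{\partial w_{\mathbf c}(a)}{\partial a}=\frac1{w_{\mathbf c}(a)+w_{(\mathbf c,a)}(a)}. \tag{6}
$$

*Proof.* We may suppose that $b\ne a$. Put $\delta=w_{\mathbf c}(b)-w_{\mathbf c}(a)$. By (5) we have $\delta=(b-a)\,\phi_{(\mathbf c,a)}(b)/\phi_{\mathbf c}(b)$, and so
$$
\delta'=\delta\bigl(w_{(\mathbf c,a)}(b)-w_{\mathbf c}(b)\bigr).
$$
On the other hand, (4) gives
$$
\delta'=b-a-\delta\bigl(w_{\mathbf c}(a)+w_{\mathbf c}(b)\bigr).
$$
Comparing these proves the first identity. Dividing it by $b-a$ and letting $b\to a$ proves the second. $\square$

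Write $w_j=\phi_j'/\phi_j$. Iterating the lemma gives the Thiele-type continued fraction
$$
w_\emptyset(b)=w_1+\cfrac{b-a_1}{w_1+w_2+\cfrac{b-a_2}{w_2+w_3+\cdots}}\ ,
$$
which terminates at any desired level. We shall only need its confluent step (6).

### 2.3 The scaling identity

Let $\mathbf a\setminus j$ denote the list $\mathbf a$ with its $j$th entry removed.

**Lemma 7.** *At any $r$ where $W_{\mathbf a}$ and all of the $W_{\mathbf a\setminus j}$ and $W_{(\mathbf a,a_j)}$ are non-zero,*
$$
V_{\mathbf a}=\frac{\nu^2-1/4}{r^2}+\frac2r\,\Lambda_{\mathbf a}-\frac4r\sum_{j=1}^m\frac{a_j}{w_{\mathbf a\setminus j}(a_j)+w_{\mathbf a}(a_j)}. \tag{7}
$$

*Proof.* By Lemma 5, $r\Lambda_{\mathbf a}$ depends on $r$ and $\mathbf a$ only through $r^2\mathbf a$. Hence
$$
(r\Lambda_{\mathbf a})'=2\sum_ja_j\frac{\partial\Lambda_{\mathbf a}}{\partial a_j}.
$$
By symmetry, $\Lambda_{\mathbf a}=\Lambda_{\mathbf a\setminus j}+w_{\mathbf a\setminus j}(a_j)$, and the first summand does not involve $a_j$. So (6), with $\mathbf c=\mathbf a\setminus j$, evaluates $\partial\Lambda_{\mathbf a}/\partial a_j$. Substituting the resulting formula for $\Lambda_{\mathbf a}'$ in the definition of $V_{\mathbf a}$ gives (7). $\square$

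## 3 Proof of the key theorem

In this section we make the order $\nu$ complex. The differential equation (4) passes a sign from $V_{\mathbf a}$ to $w_{\mathbf a}$, and identity (7) passes it back.

### 3.1 The sign of the imaginary part

Fix $\nu$ with $\operatorname{Re}\nu>0$ and $\operatorname{Im}\nu>0$.

**Lemma 8.** *Suppose that $W_{\mathbf a}\ne0$ on $(0,r_0]$ and that $\operatorname{Im}V_{\mathbf a}>0$ on $(0,r_0)$. Then, for every real $b$, we have $W_{(\mathbf a,b)}\neq0$ and $\operatorname{Im}w_{\mathbf a}(b)>0$ on $(0,r_0]$.*

*Proof.* Put $\phi=\phi_{\mathbf a}(b)$. By (4), the derivative of $\operatorname{Im}(\phi'\bar\phi)$ is $(\operatorname{Im}V_{\mathbf a})|\phi|^2$. By (3), $\phi'\bar\phi\to0$ as $r\to0$, and $\phi\ne0$ for small $r$. Thus
$$
\operatorname{Im}(\phi'\bar\phi)(r)=\int_0^r(\operatorname{Im}V_{\mathbf a})\,|\phi|^2>0\qquad\text{for }0<r\le r_0 .
$$
It follows that $\phi(r)\ne0$ and $\operatorname{Im}(\phi'/\phi)>0$. $\square$

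**Proposition 9.** *For every list $\mathbf a$ of non-negative numbers and every real $b$, we have*
$$
W_{\mathbf a}\neq0,\qquad \operatorname{Im}V_{\mathbf a}>0,\qquad \operatorname{Im}w_{\mathbf a}(b)>0\qquad\text{on }(0,\infty).
$$

*Proof.* The third assertion follows from the first two by Lemma 8. We prove those by induction on the length $m$ of the list. For $m=0$ they hold because $\operatorname{Im}\nu^2>0$.

Let $\mathbf a$ have length $m\ge1$, and assume the proposition for all shorter lists. Lemma 8 shows that $W_{\mathbf a}$ has no zeros. The inductive hypothesis gives $\operatorname{Im}w_{\mathbf a\setminus j}(a_j)>0$ for every $j$. It also gives $\operatorname{Im}\Lambda_{\mathbf a}>0$, since
$$
\Lambda_{\mathbf a}=\sum_{k=1}^mw_{(a_1,\dots,a_{k-1})}(a_k).
$$

By (3), $\operatorname{Im}V_{\mathbf a}>0$ for small $r$. Suppose that $\operatorname{Im}V_{\mathbf a}$ has a zero, and let $r_0$ be the first one. Lemma 8 now applies to $\mathbf a$ itself on $(0,r_0]$. Taking $b=a_j$, it shows that $W_{(\mathbf a,a_j)}\ne0$ and $\operatorname{Im}w_{\mathbf a}(a_j)>0$ at $r_0$, for every $j$.

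So (7) holds at $r_0$, and every denominator in its sum lies in the upper half-plane. As $a_j\ge0$, the last term of (7), including its minus sign, has non-negative imaginary part. The first two terms have positive imaginary part. Hence $\operatorname{Im}V_{\mathbf a}(r_0)>0$, which is a contradiction. $\square$

### 3.2 Complete monotonicity

We need three standard facts, for which see [16].

(i) Suppose that $G$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, is real on $(0,\infty)$, and has $\operatorname{Im}G\ge0$ on the upper half-plane. Its Nevanlinna representation gives
$$
\frac{dG}{dz}=\beta+\int_{(-\infty,0]}\frac{d\rho(x)}{(z-x)^2},
$$
with $\beta\ge0$ and $\rho$ a positive measure. In particular $dG/dz$ is completely monotone.

(ii) If a real function $G$ has a completely monotone derivative, then $e^{-G}$ is completely monotone.

(iii) A completely monotone function with a finite limit at $0$ is the Laplace transform of a finite positive measure on $[0,\infty)$. This is Bernstein's theorem.

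*Proof of Theorem 4.* Take $\nu=\sqrt z$ with $z\in\mathbb C\setminus(-\infty,0]$, so that $\operatorname{Re}\nu>0$. Bessel determinants with non-negative parameters do not vanish for any such $\nu$. For real $\nu$ this is Lemma 5, for $\operatorname{Im}\nu>0$ it is Proposition 9, and for $\operatorname{Im}\nu<0$ it follows by conjugation. Therefore
$$
G(z)=\int_r^sw_j(x)\,dx
$$
is holomorphic on $\mathbb C\setminus(-\infty,0]$. It is real for $z>0$, and Proposition 9 gives $\operatorname{Im}G\ge0$ for $\operatorname{Im}z>0$.

By (i) and (ii), the function $e^{-G(z)}=\phi_j(r)/\phi_j(s)$ is completely monotone in $z=\nu^2$. By Lemma 5 it is continuous at $\nu=0$. Now apply (iii). $\square$

## 4 Factorization on the ball

In this section we use the functions $\phi_j$ to remove the polynomial factor $P$ from the quadratic form $Q$, by a substitution which preserves positivity.

### 4.1 A single spherical harmonic

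Let $S$ be the unit sphere, with Laplacian $\Delta_S$, and put $X=L^2((0,\infty)\times S)$. We identify $L^2(\mathbb R^n)$ with $X$ by sending $v$ to $r^{(n-1)/2}v(r\theta)$. This map is unitary and respects positivity. Let $X_R$ be the subspace of functions which vanish for $r>R$.

On spherical harmonics of degree $\ell$, the operator $-\Delta_S$ acts as $\ell(\ell+n-2)$. Put
$$
\nu_\ell=\ell+\frac{n-2}2,\qquad\text{so that}\qquad \nu_\ell^2=\nu_0^2+\ell(\ell+n-2).
$$
Fix $\nu=\nu_\ell$ for the moment. By Lemma 5, each $\phi_j$ is smooth and positive on $(0,\infty)$. By (3), it is comparable to $r^\gamma$ near $0$, where $\gamma=\nu+j-\frac12\ge\frac12$.

Write $V_j=V_{(a_1,\dots,a_j)}$, so that $V_j=V_{j-1}-2w_j'$. By (4), we have the following identities on $C_c^\infty(0,\infty)$:
$$
\begin{aligned}
-\partial_r^2+V_{j-1}+a_j&=(w_j+\partial_r)(w_j-\partial_r),\\
-\partial_r^2+V_j+a_j&=(w_j-\partial_r)(w_j+\partial_r).
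\end{aligned}\tag{8}
$$
Let $H_j$ be the Friedrichs extension of $-\partial_r^2+V_j$ in $L^2(0,\infty)$. Since $C_c^\infty(\mathbb R^n\setminus\{0\})$ is dense in $H^1(\mathbb R^n)$ for $n\ge2$, the operator $H_0$ is the part of $-\Delta$ belonging to a harmonic of degree $\ell$. In particular, $H_0$ is non-negative and has no eigenvalues.

Let $A_j$ be $w_j-\partial_r$ on its maximal domain in $L^2(0,\infty)$.

**Lemma 10.** *There are unitary operators $U_j$ such that*
$$
A_j=U_j(H_{j-1}+a_j)^{1/2},\qquad H_j=U_jH_{j-1}U_j^* .
$$

*Proof.* We first show that $C_c^\infty(0,\infty)$ is a core for the maximal operator $w_j+\partial_r$. Suppose that $v$ and $h=v'+w_jv$ both lie in $L^2$. Then $(\phi_jv)'=\phi_jh$, so $\phi_jv$ has a limit at $0$. This limit is zero, because $1/\phi_j$ is not square integrable near $0$. The Cauchy–Schwarz inequality now gives
$$
|v(r)|\le\phi_j(r)^{-1}\,\|\phi_j\|_{L^2(0,r)}\,\|h\|_{L^2(0,r)}=o(r^{1/2}).
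$$
Let $\chi_\varepsilon$ be a smooth cut-off which rises from $0$ to $1$ on $[\varepsilon,2\varepsilon]$ with slope $O(1/\varepsilon)$, and falls back to $0$ on $[1/\varepsilon,2/\varepsilon]$ with slope $O(\varepsilon)$. Then $\|\chi_\varepsilon'v\|_2\to0$, so $\chi_\varepsilon v\to v$ in the graph norm. Mollifying proves the claim.

Taking adjoints, $C_c^\infty(0,\infty)$ is also a core for $A_j$, and $A_j^*$ is the maximal operator $w_j+\partial_r$. So (8) yields
$$
H_{j-1}+a_j=A_j^*A_j,\qquad H_j+a_j=A_jA_j^* .
$$

By induction $H_{j-1}$ is unitarily equivalent to $H_0$, so it has no eigenvalues and $\ker A_j=0$. Also $\ker A_j^*=0$, because $1/\phi_j\notin L^2$. The partial isometry $U_j$ in the polar decomposition of $A_j$ is therefore unitary, and both formulae follow. $\square$

### 4.2 All spherical harmonics together

Let $\mathcal A_j$, $\mathcal H_j$ and $\mathcal U_j$ be the direct sums of these operators over all spherical harmonics. They act in $X$, and $\mathcal H_0=-\Delta$.

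For $0<r\le s$, let $K_j(r,s)$ be the operator on $L^2(S)$ which multiplies harmonics of degree $\ell$ by the value of $\phi_j(r)/\phi_j(s)$ at $\nu=\nu_\ell$. For $h\in X_R$ define
$$
(\mathcal T_jh)(r,\cdot)=\int_r^RK_j(r,s)\,h(s,\cdot)\,ds\qquad\text{for }r<R,
$$
and extend this by zero to $r\ge R$.

**Lemma 11.** *The operator $\mathcal T_j$ is bounded on $X_R$ and preserves non-negative functions. It is the inverse of $\mathcal A_j\colon X_R\cap\operatorname{dom}\mathcal A_j\to X_R$.*

*Proof.* The Key Theorem says precisely that
$$
K_j(r,s)=\int_{[0,\infty)}e^{-t\nu_0^2}\,e^{t\Delta_S}\,d\kappa(t).
$$
The heat semigroup of the sphere preserves non-negative functions, and hence so does $K_j(r,s)$.

The norm of $K_j(r,s)$ is the value of $\phi_j(r)/\phi_j(s)$ at $\nu=\nu_0$. By (3), this is bounded for $0<r\le s\le R$. The operator $K_j(r,s)$ is also strongly continuous in $(r,s)$. This proves the first sentence.

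On each harmonic, $\mathcal T_jh$ is the unique locally absolutely continuous solution of $w_jv-v'=h$ which vanishes for $r\ge R$. Since $A_j$ has its maximal domain, the second sentence follows. $\square$

Put
$$
\mathcal H=\mathcal H_m,\qquad \mathcal A=\mathcal A_m\cdots\mathcal A_1,\qquad \mathcal T=\mathcal T_1\cdots\mathcal T_m .
$$
Let $\mathcal E$ be the quadratic form of the semibounded operator $\psi(\mathcal H)$, and let $Y=X_R\cap\operatorname{dom}\mathcal E$.

**Proposition 12.** *The operator $\mathcal T$ maps $Y$ bijectively onto $\mathcal V$, with inverse $\mathcal A$, and*
$$
Q(\mathcal Th,\mathcal Tk)=\mathcal E(h,k)\qquad\text{for all }h,k\in Y.
$$

*Proof.* Put $\mathcal U=\mathcal U_m\cdots\mathcal U_1$. Lemma 10 gives
$$
\mathcal A=\mathcal U\,P(-\Delta)^{1/2},\qquad \mathcal H=\mathcal U(-\Delta)\,\mathcal U^* .
$$
The domains agree in the first formula, because each partial product of $P$ is bounded by a multiple of $1+P$ on $[0,\infty)$.

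By Lemma 11, $\mathcal A$ maps $X_R\cap\operatorname{dom}P(-\Delta)^{1/2}$ bijectively onto $X_R$, with inverse $\mathcal T$. For $v$ in this space, the spectral theorem gives
$$
\int|\psi(|\xi|^2)|\,P(|\xi|^2)\,|\hat v|^2\,d\xi=\bigl\||\psi(\mathcal H)|^{1/2}\mathcal Av\bigr\|^2,
$$
the two sides being finite together. So $v\in\mathcal V$ if and only if $\mathcal Av\in Y$. The same calculation without absolute values gives the identity between the forms. $\square$

### 4.3 The remaining operator

The form $\mathcal E$ obeys the ordinary maximum principle. To see this we use the Key Theorem one level higher. Write $h=h^+-h^-$ for the decomposition into positive and negative parts.

**Lemma 13.** *If $h\in Y$, then $h^\pm\in Y$ and $\mathcal E(h^+,h^-)\le0$.*

*Proof.* Take any $a>0$, and extend the list by $a_{m+1}=a$. By Lemma 10,
$$
\mathcal A_{m+1}=\mathcal U_{m+1}(\mathcal H+a)^{1/2},
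$$
so this operator has a bounded inverse on $X$. Lemma 11, applied with arbitrarily large $R$, shows that the inverse preserves non-negative functions of bounded support. By density it preserves all non-negative functions. Hence so does
$$
(\mathcal H+a)^{-1}=\mathcal A_{m+1}^{-1}\,(\mathcal A_{m+1}^{-1})^* .
$$

It follows that $e^{-s\mathcal H}=\lim_{k\to\infty}(1+s\mathcal H/k)^{-k}$ preserves non-negative functions. For $t>0$, facts (ii) and (iii) of Section 3.2 show that $e^{-t\psi}$ is the Laplace transform of a finite positive measure. So $e^{-t\psi(\mathcal H)}$ preserves non-negative functions as well.

The first Beurling–Deny criterion [15, Theorem XIII.50] says that the form of such a semigroup satisfies $|h|\in\operatorname{dom}\mathcal E$ and $\mathcal E(|h|,|h|)\le\mathcal E(h,h)$ for all $h\in\operatorname{dom}\mathcal E$. Adding a constant to $\psi$ does not affect this statement. Finally,
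$$
\mathcal E(|h|,|h|)-\mathcal E(h,h)=4\,\mathcal E(h^+,h^-). \qquad\square
$$

## 5 Proof of the Main Theorem

We regard $u$ and $f$ as elements of $X_R$, and write $u=\mathcal Th$ with $h\in Y$.

### 5.1 Non-negativity

The function $v=\mathcal Th^-$ lies in $\mathcal V$ by Lemma 13 and Proposition 12. It is non-negative by Lemma 11. Using it as a test function gives
$$
0\le\langle f,v\rangle=\mathcal E(h,h^-)=\mathcal E(h^+,h^-)-\mathcal E(h^-,h^-)\le-Q(v,v).
$$
Since $Q$ is positive definite, $v=0$, and so $h^-=0$. Thus $h\ge0$ and $u=\mathcal Th\ge0$.

### 5.2 Strict positivity

**Lemma 14.** *Let $0<r_0<r_1<R$. There is a constant $c>0$ such that every non-negative $k\in X_R$ satisfies*
$$
(\mathcal T_1k)(r,\theta)\ge c\,r^{(n-1)/2}\int_{r_1}^R\!\int_Sk\qquad\text{for almost all }(r,\theta)\text{ with }r\le r_0 .
$$

*Proof.* Fix $s\in[r_1,R]$ with $k(s,\cdot)\in L^2(S)$, and put
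$$
g(r\theta)=(s/r)^{(n-1)/2}\,\bigl(K_1(r,s)\,k(s,\cdot)\bigr)(\theta).
$$
Since $\phi_1=y(\,\cdot\,;a_1)$, this is the separated-variables solution of $(a_1-\Delta)g=0$ in $|x|<s$ with boundary data $k(s,\cdot)$. It is non-negative.

The value $g(0)$ is the mean of $k(s,\cdot)$ multiplied by $s^{(n-1)/2}/\phi_1(s)$, taken at $\nu=\nu_0$. This factor is bounded below for $s\le R$. Harnack's inequality in the ball of radius $r_1$ therefore gives $g\ge c\int_Sk(s,\cdot)$ on $|x|\le r_0$, uniformly in $s$. Now integrate over $s$. $\square$

Write $u=\mathcal T_1k$, where $k=\mathcal T_2\cdots\mathcal T_mh\ge0$. If $k$ does not vanish identically on any annulus $r_1<r<R$, then Lemma 14 gives the first assertion of the Main Theorem.

Suppose instead that $k=0$ for $r>r_1$, where $r_1<R$. Then $u$ and $h=\mathcal Au$ also vanish there. Choose a non-zero radial function $\eta\ge0$ in $C_c^\infty(r_1,R)$. It lies in the domain of $\mathcal H$, and hence in $Y$, because $\psi$ grows at most linearly. The functions $h$ and $\eta$ are the positive and negative parts of $h-\eta$, so Lemma 13 gives
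$$
\langle f,\mathcal T\eta\rangle=\mathcal E(h,\eta)\le0 .
$$
But $\mathcal T\eta$ is non-negative. It is strictly positive for $0<r\le r_1$, since the kernels $\phi_j(r)/\phi_j(s)$ are positive. Therefore $f=0$ for $r<r_1$.

It follows that $Q(u,u)=\langle f,u\rangle=0$, so $u=0$. Then $f$ is orthogonal to $C_c^\infty(B)\subset\mathcal V$, which contradicts $f\ne0$.

### 5.3 The boundary estimate

Now let $\psi=1$. Then $Y=X_R$ and $\mathcal E$ is the inner product. The equation for $h$ says that $h=\mathcal T^*f$, so
$$
u=\mathcal T_1\cdots\mathcal T_m\,\mathcal T_m^*\cdots\mathcal T_1^*f .
$$
Choose $r_0<r_1<r_2<R$, and let $M$ be the integral of the original load over $|y|<r_0$. By duality, Lemma 14 gives $\mathcal T_1^*f\ge cM$ on $(r_1,R)\times S$. All the remaining operators preserve order, so
$$
u\ge cM\;\mathcal T_1\cdots\mathcal T_m\,\mathcal T_m^*\cdots\mathcal T_2^*\,\mathbf 1_{(r_1,R)} .
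$$

The right-hand side is radial, so only the kernels at $\nu=\nu_0$ are involved. These are bounded below by a positive constant for $r_1\le r\le s\le R$. Hence $\mathcal T_m^*\cdots\mathcal T_2^*\mathbf 1_{(r_1,R)}$ is bounded below by a positive constant on $(r_2,R)$. The $m$ integrations from $R$ then produce at least a constant times $(R-r)^m$ on that interval.

For $r\le r_2$, the last integration produces at least a constant times $\phi_1(r)$, and $\phi_1(r)\ge r^{(n-1)/2}$. Dividing by $r^{(n-1)/2}$ returns us to the original function on $B$ and proves (2).

The Green function is continuous off the diagonal, so (2) shows that it is strictly positive there. This completes the proof of the Main Theorem. $\square$

## 6 Proofs of the corollaries

In this section we prove Corollaries 2 and 3. Both converses come from the same obstruction.

**Lemma 15.** *Let $L=\Delta^2-\tau\Delta+c$. Suppose that $q$ is a non-zero smooth radial function on $\overline B$ with $Lq=0$ and $q(R)=0$. If $q'(R)=0$, or if $q$ changes sign, then $L$ is not positivity preserving on $B$.*

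*Proof.* If $q'(R)=0$, then uniqueness fails. Otherwise suppose that $L$ is positivity preserving, and let $f\ge0$ be smooth and radial. The solution $u$ is radial, smooth up to the boundary and non-negative. As $u(R)=u'(R)=0$, we have $u''(R)\ge0$. Green's formula gives
$$
\int_Bfq=-|\partial B|\,q'(R)\,u''(R).
$$
So $\int_Bfq$ has the same weak sign for all such $f$, and $q$ cannot change sign. $\square$

### 6.1 Plates under tension or compression

*Proof of Corollary 2.* Take $m=1$, $a_1=0$ and $\psi(t)=t+\tau$. Then
$$
V_1=\frac{(\nu+1)^2-1/4}{r^2}.
$$
The least Dirichlet eigenvalue of $-\partial_r^2+V_1$ on $(0,R)$ is $(j_{\nu+1}/R)^2$. This is smallest at $\nu=\nu_0$, where $\nu_0+1=n/2$. By Proposition 12, $Q$ is therefore positive definite when $\tau>-(j_{n/2}/R)^2$. The Fredholm alternative gives unique solvability, and the Main Theorem gives positivity.

Conversely, let $\tau=-k^2$ with $kR\ge j_{n/2}$. Let $g$ be the radial solution of $\Delta g+k^2g=0$ with $g(0)=1$, and put $q=g-g(R)$. Then $(\Delta^2-\tau\Delta)q=0$ and $q(R)=0$.

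The first positive critical point of $g$ is $r_*=j_{n/2}/k$, and $g(r_*)<0$. If $R=r_*$, then $q'(R)=0$. If $R>r_*$, we use the fact that $g'^2+k^2g^2$ is strictly decreasing, its derivative being $-2(n-1)g'^2/r$. This gives $|g(R)|<|g(r_*)|<1$, and so $q(0)>0>q(r_*)$. In both cases Lemma 15 applies. $\square$

### 6.2 Fourth order operators on all balls

*Proof of Corollary 3.* Write $t^2+\tau t+c=(t+a_1)(t+a_2)$. The conditions $\tau\ge0$ and $0\le c\le\tau^2/4$ say exactly that $a_1$ and $a_2$ lie in $[0,\infty)$. In that case the Main Theorem applies on every ball.

Otherwise one of these two numbers, say $a$, is negative or non-real. Let $g$ be the radial solution of $\Delta g=ag$ with $g(0)=1$. The operator has real coefficients, so it annihilates $q=\operatorname{Re}g$.

If $a<0$, then $g$ is an oscillating Bessel function. If $a$ is non-real, then $g(r)\sim Cr^{-(n-1)/2}e^{\sqrt a\,r}$ as $r\to\infty$, with $C\ne0$ and $\operatorname{Im}\sqrt a\neq0$. In both cases $q$ changes sign infinitely often. Take $R$ to be a zero of $q$ beyond its first change of sign, and apply Lemma 15. $\square$
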